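\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\PM}{\widetilde{\mathcal{PM}}_{\Omega}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bu}{\mathbf{u}}

\title{A short proof of the uniqueness of Poincar\'e type cscK metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simple normal-crossing divisor in a compact K\"ahler manifold $X$. Xu and Zheng proved that two Poincar\'e type constant scalar curvature K\"ahler metrics in the same class differ by an automorphism of the pair $(X,D)$. We give a short proof which constructs the automorphism from the initial velocities of smooth approximate geodesics. It uses no Bergman kernels, solves no Lichnerowicz equation and fixes no gauge.
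\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $(X,\omega_X)$ be a compact K\"ahler manifold of dimension $n$. A basic question in Calabi's program is whether a constant scalar curvature K\"ahler (cscK) metric is determined by its class, up to automorphisms. If two cscK metrics are joined by a smooth geodesic, then the second variation of the $K$-energy shows that the velocity of the geodesic is the potential of a holomorphic vector field, whose flow carries one metric to the other \cite{M}. Smooth geodesics need not exist, however. Chen \cite{Ch} replaced them by $\eps$-geodesics and proved uniqueness when $c_1(X)<0$ or $c_1(X)=0$.

The general compact case is due to Berman and Berndtsson \cite{BB}; see also their recent survey \cite{BB2}. They prove that the $K$-energy is convex along weak geodesics and then, following an idea of Bando and Mabuchi \cite{BM}, perturb it by a strictly convex functional. Other proofs of these two steps were given by Chen--Li--P\u aun \cite{CLP} and Chen--P\u aun--Zeng \cite{CPZ}. L.~Li \cite{Li1,Li2} showed, by studying its non-degeneracy and regularity, that the weak geodesic between two non-degenerate minimisers is generated by a holomorphic vector field.

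\subsection{Poincar\'e type K\"ahler metric}
Let $D=\sum_jD_j$ be a simple normal-crossing divisor and $M=X\setminus D$. In coordinates with $D=\{z_1\cdots z_r=0\}$, the cusp model is
\begin{equation}\label{model}
\omega_P=\sum_{j\le r}\frac{\sqrt{-1}\,dz_j\wedge d\bar z_j}{|z_j|^2\log^2|z_j|^2}
+\sum_{j>r}\sqrt{-1}\,dz_j\wedge d\bar z_j .
\end{equation}
Choose defining sections $\sigma_j$ of the $D_j$ and Hermitian metrics with $|\sigma_j|^2\le e^{-1}$, and put
\[
\bu=1+\sum_j\log\bigl(-\log|\sigma_j|^2\bigr)\ge1 .
\]

\begin{defn}[\cite{A,XZ}]
A smooth K\"ahler metric on $M$ is of \emph{Poincar\'e type in the class} $\Omega=[\omega_X]$ if, near each point of $D$, it is uniformly equivalent to $\omega_P$, and if it equals $\omega_X+\sqrt{-1}\partial\bar\partial\vphi$ for a function $\vphi=O(\bu)$ whose covariant derivatives of each positive order are bounded with respect to the cusp models.
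\end{defn}

Auvray \cite{A} constructed $\eps$-geodesics between such metrics and proved uniqueness of the cscK metric when $K_X[D]$ is ample. Xu and Zheng \cite{XZ} removed the ampleness assumption.

\subsection{Main results}
Write $\Aut_0^D(X)$ for the identity component of the group of biholomorphisms of $X$ that preserve $D$. We give a new proof of the uniqueness theorem of \cite{XZ}.

\begin{thm}\label{main}
Let $D$ be a simple normal-crossing divisor, and let $\omega_0,\omega_1$ be Poincar\'e type cscK metrics in the class $\Omega$. Then $\omega_0=g^*\omega_1$ for some $g\in\Aut_0^D(X)$.

More precisely, $g$ is the time-one flow of $-\re Z$, where $Z$ is a holomorphic vector field on $X$, tangent to $D$, which has a real potential with respect to each of the two metrics.
\end{thm}

The divisor may be empty, so the proof also gives the uniqueness theorem of \cite{BB} for cscK metrics. Apart from classical facts, its only input is the existence of a smooth $\eps$-geodesic for each fixed small $\eps$ (Theorem \ref{existence}), which is also the starting point of \cite{XZ}. No result of \cite{XZ} is used. In particular, the convexity of the $K$-energy along weak geodesics, proved there on the way to uniqueness, is neither needed nor reproved.

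\subsection{Key ingredients}
The proof in \cite{XZ} adapts the strategy of \cite{BB}. It requires Bergman approximation and continuity of the entropy along $C^{1,1}$ geodesics, a closed range theorem for the Lichnerowicz operator $L$ on $M$, the structure of the Lie algebra of vector fields tangent to $D$, and the properness of a functional on an orbit. The last point depends on Auvray's analysis of cscK potentials near $D$ \cite{A2}.

Our proof uses none of these, and no derivative estimate in the $M$ directions which is uniform in $\eps$. The initial and final velocities of the $\eps$-geodesics from $\omega_0$ to $\omega_1$ are monotone in $\eps$. We work with their limits $h$ and $k$, in three steps.
\begin{enumerate}
\item For arbitrary endpoints, the slope of the $K$-energy at the first endpoint in the direction $h$ is at most its slope at the second in the direction $k$. This comes from the Bochner formula for one holomorphic $1$-form.
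\item Suppose that both endpoints are cscK, and move the first by $sv$, where $v$ is any test function. The limit velocity is concave in $s$, hence Lipschitz. Step (1) then reads $s\int h\,Lv\le O(s^2)$ for both signs of $s$. So $Lh=0$, and $h$ is a holomorphy potential. The same holds for $k$.
\item A conservation law shows that $h$ and $k$ define the same vector field. The maximum principle on its complex orbits shows that its flow identifies the two metrics.
\end{enumerate}

In the compact case the inequality in Step (1) is known from \cite{BB}. The truncation of the entropy that we use comes from \cite{BB}, and the almost convexity of the truncated $K$-energy along $\eps$-geodesics is \cite[Theorem 5.1]{CLP}. Section \ref{sec:slope} is a version of that argument in which a cohomological identity replaces the uniform Laplacian estimate. The endpoints are also moved in \cite{BB,XZ}, but in a direction obtained by solving an equation $Lv=f$ after gauge fixing. The conservation law in Step (3) is the computation behind the invariance of the Futaki--Mabuchi bilinear form \cite{FM}. To our knowledge, the derivation of uniqueness through Steps (2) and (3) is new, even when $D$ is empty.

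Section \ref{sec:prelim} defines the limit velocities. Sections \ref{sec:slope}, \ref{sec:kernel} and \ref{sec:unique} carry out the three steps in turn.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $dd^c=\sqrt{-1}\partial\bar\partial$. For a $(1,1)$-form $\beta=\sqrt{-1}\beta_{i\bar j}dz^i\wedge d\bar z^j$ and a $(1,0)$-vector $Y$, we put $\beta(Y,\bar Y)=\beta_{i\bar j}Y^i\overline{Y^j}$. For a K\"ahler metric with coefficients $g_{i\bar j}$,
\[
\tr\beta=g^{i\bar j}\beta_{i\bar j},\qquad
\Delta=\tr dd^c,\qquad
\nabla^{1,0}f=g^{i\bar j}f_{\bar j}\,\partial_i,
\]
$\Ric=-dd^c\log\det(g_{i\bar j})$ and $R=\tr\Ric$. Our $\Delta$ has the opposite sign to that of \cite{XZ}.

\subsection{Background metric and function spaces}
Fix a Poincar\'e type metric $\omega$ in the class $\Omega$. Let $\PM$ be the convex set of functions $\vphi=O(\bu)$, with bounded derivatives of each positive order, for which $\omega_\vphi=\omega+dd^c\vphi$ is of Poincar\'e type.

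We recall the following facts from \cite[Section 1]{A}. The metric $\omega$ is complete. The function $\bu$ is proper, and its derivatives of each positive order are bounded. There are \emph{quasi coordinates} \cite{TY}, that is, local biholomorphisms from a fixed ball into $M$ such that the images of a smaller concentric ball cover $M$, and the pullbacks of any given Poincar\'e type metric are uniformly equivalent to the Euclidean metric, with uniformly bounded derivatives of each order. In particular, the curvature is bounded at every order.

We call a smooth tensor on $M$ or $M\times[0,1]$ \emph{tempered} if it, and each of its covariant derivatives, is bounded by a constant times some power of $\bu$. By \eqref{model}, every power of $\bu$ is integrable against $\omega^n$. Gaffney's theorem \cite{G} says that $\int d\eta=0$ on a complete manifold whenever $\eta$ and $d\eta$ are integrable. So tempered tensors can be integrated by parts on $M$, and their integrals can be differentiated in $t$. We do both without further comment. It follows that
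\begin{equation}\label{cohom}
\int_M\omega_\vphi^n=\int_M\omega\wedge\omega_\vphi^{n-1}=:\Vol
\end{equation}
and the mean scalar curvature $\bar R$ are independent of $\vphi\in\PM$.

\subsection{Approximate geodesics}
A \emph{path} will mean a family $\vphi=(\vphi_t)_{0\le t\le1}$ in $\PM$ such that $\vphi_t-(1-t)\vphi_0-t\vphi_1$ is smooth on $M\times[0,1]$ and bounded together with each of its derivatives. We write $\omega_t=\omega_{\vphi_t}$, use a subscript $t$ for the operators of $\omega_t$, and set
\[
Y=\nabla_t^{1,0}\dot\vphi,\qquad \rho=\ddot\vphi-|Y|^2_{\omega_t}.
\]
For $\eps>0$, the path is an \emph{$\eps$-subgeodesic} if $\rho\,\omega_t^n\ge\eps\,\omega^n$, and an \emph{$\eps$-geodesic} if
\begin{equation}\label{geod}
\rho\,\omega_t^n=\eps\,\omega^n .
\end{equation}

\begin{thm}[Auvray {\cite[Theorem 2.1 and Corollary 2.2]{A}}; Chen \cite{Ch} for $D=\emptyset$]\label{existence}
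For any $\vphi_0,\vphi_1\in\PM$ and every sufficiently small $\eps>0$, there is an $\eps$-geodesic $\vphi^\eps$ from $\vphi_0$ to $\vphi_1$.
\end{thm}

Both the meaning of ``sufficiently small'' and the derivative bounds may depend on the endpoints, and the derivative bounds may depend on $\eps$.

Let $S=\{w\in\mathbb C:0\le w+\bar w\le1\}$ and $t=w+\bar w$. We regard functions on $M\times[0,1]$ as functions on $M\times S$, so that $\partial_w$ and $\partial_{\bar w}$ both act on them as $\partial_t$. Forms on $M$ are pulled back without change of notation. On $M\times S$ put
\[
\Theta=\omega+dd^c\vphi,\qquad V=\partial_w-Y .
\]
Then $V$ is $\Theta$-orthogonal to the fibres $M\times\{w\}$, and $\Theta(V,\bar V)=\rho$. Hence, if $\rho>0$, the form $\Theta$ is K\"ahler and
\begin{equation}\label{split}
\det\Theta=\rho\det\omega_t,\qquad
|dw|_\Theta^2=\frac1\rho,\qquad
\tr_\Theta\beta=\frac{\beta(V,\bar V)}{\rho}+\tr_t\beta ,
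\end{equation}
where $\tr_t\beta$ is the trace of the restriction of $\beta$ to the fibre. For an $\eps$-subgeodesic, $\Theta$ has bounded coefficients and its determinant is bounded below. It is therefore uniformly equivalent to $\omega+\sqrt{-1}\,dw\wedge d\bar w$, with constants depending on the path.

Finally, if $a$ is a tempered function on $M\times[0,1]$, then
\begin{equation}\label{transport}
\frac d{dt}\int_Ma\,\omega_t^n
=\int_M(\dot a+a\Delta_t\dot\vphi)\,\omega_t^n
=\int_M(\bar Va)\,\omega_t^n .
\end{equation}
Note that $\bar Va=\dot a-(\nabla_t^{1,0}a)(\dot\vphi)$. In particular, $\bar V\dot\vphi=\rho$.

\subsection{Estimates}
All the uniform estimates we need come from the following comparison principle; compare \cite[Lemma 2.6]{A}.

\begin{lem}\label{comparison}
Let $\vphi$ be an $\eps$-geodesic, and let $\chi$ be a convex combination of $\eps$-subgeodesics with $\chi_0=\vphi_0$ and $\chi_1=\vphi_1$. Then $\chi\le\vphi$. In particular, an $\eps$-geodesic is determined by its endpoints.
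\end{lem}

\begin{proof}
If $\Theta'$ is the form of an $\eps$-subgeodesic, then $\det\Theta'\ge\det\Theta$. The arithmetic-geometric mean inequality gives $\tr_\Theta\Theta'\ge n+1$. This inequality passes to convex combinations, so the bounded function $\chi-\vphi$ satisfies $\Delta_\Theta(\chi-\vphi)\ge0$.

Both $\Delta_\Theta\bu$ and $\rho$ are bounded, and $\Delta_\Theta(t(1-t))=-2/\rho$. So $p=\bu+Ct(1-t)$ satisfies $\Delta_\Theta p<0$ for large $C$. For $\delta>0$, the function $\chi-\vphi-\delta p$ attains its maximum on $M\times[0,1]$, because $\bu$ is proper. It is strictly subharmonic, so the maximum lies at $t=0$ or $t=1$, where the function is negative. Now let $\delta\to0$.
\end{proof}

Given $\vphi_0,\vphi_1\in\PM$, put
\[
b=\vphi_1-\vphi_0,\qquad \underline\vphi=\vphi_0+tb-Bt(1-t).
\]
Since $db$ is bounded, we can fix $B$ so large that $\underline\vphi$ is a $1$-subgeodesic. From now on $\eps\le1$. The function $b$ need not be bounded.

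\begin{lem}\label{velocity}
The $\eps$-geodesics from $\vphi_0$ to $\vphi_1$ have the following properties.
\begin{enumerate}
\item $0\le\vphi^\eps-\underline\vphi\le Bt(1-t)$, and $b-B\le\dot\vphi_0^\eps\le b\le\dot\vphi_1^\eps\le b+B$.
\item The limits
\[
h(\vphi_0,\vphi_1)=\lim_{\eps\to0}\dot\vphi_0^\eps,\qquad
k(\vphi_0,\vphi_1)=\lim_{\eps\to0}\dot\vphi_1^\eps
\]
exist at every point of $M$, and $k(\vphi_0,\vphi_1)=-h(\vphi_1,\vphi_0)$.
\item At every point of $M$, $h(\vphi_0,\vphi_1)$ is a concave function of $\vphi_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{comparison} gives $\underline\vphi\le\vphi^\eps$, and $\ddot\vphi^\eps\ge\rho>0$ gives $\vphi^\eps\le\vphi_0+tb$. These are equalities at $t=0,1$, so they can be differentiated there. This proves (1).

If $\eps'<\eps$, then $\vphi^\eps$ is an $\eps'$-subgeodesic, so $\vphi^\eps\le\vphi^{\eps'}$. Thus $\dot\vphi_0^\eps$ increases and $\dot\vphi_1^\eps$ decreases as $\eps$ decreases, and the limits exist by (1). The last identity in (2) comes from the substitution $t\mapsto1-t$.

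For (3), let $\vphi_0=\lambda\vphi_0'+(1-\lambda)\vphi_0''$ with $0\le\lambda\le1$. For small $\eps$, let $\vphi,\vphi',\vphi''$ be the $\eps$-geodesics from these three potentials to $\vphi_1$. Lemma \ref{comparison} gives $\lambda\vphi'+(1-\lambda)\vphi''\le\vphi$, with equality at $t=0$. Differentiate at $t=0$ and let $\eps\to0$.
\end{proof}

By (1), the endpoint velocities are $O(\bu)$ uniformly in $\eps$. So dominated convergence applies to their integrals against tempered forms.

\section{Monotonicity of the slope of the K-energy}\label{sec:slope}

The differential of the $K$-energy at $\vphi$ is $v\mapsto\int_Mv(\bar R-R_\vphi)\,\omega_\vphi^n$. The aim of this section is to compare its values at the two ends.

\begin{prop}\label{slope}
Let $\vphi_0,\vphi_1\in\PM$, $h=h(\vphi_0,\vphi_1)$ and $k=k(\vphi_0,\vphi_1)$. Then
\[
\int_Mh\,(\bar R-R_{\vphi_0})\,\omega_{\vphi_0}^n
\le\int_Mk\,(\bar R-R_{\vphi_1})\,\omega_{\vphi_1}^n .
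\]
\end{prop}

Throughout the section $\vphi=\vphi^\eps$, $\Ric=\Ric(\omega)$ and $F=\log(\omega_t^n/\omega^n)$. For fixed $\eps$, the function $F$ is bounded at every order. We need two computations.

\begin{lem}\label{variation}
Let $a$ be a real tempered function on $M\times[0,1]$. Put $\beta=dd^ca-\Ric$ on $M\times S$, and
\[
m(t)=\int_M(\dot a+\dot\vphi\,\tr_t\beta)\,\omega_t^n .
\]
Then $m'(t)=\eps\int_M(\tr_\Theta\beta)\,\omega^n$.
\end{lem}

\begin{proof}
Let $\beta_t$ be the restriction of $\beta$ to the fibre. It is closed, and $(\tr_t\beta)\,\omega_t^n=n\beta_t\wedge\omega_t^{n-1}$. Differentiating, with $dd^c$ now taken on $M$, we get
\begin{align*}
m'={}&\int_M\bigl(\ddot a+\dot a\,\Delta_t\dot\vphi+\dot\vphi\,\Delta_t\dot a+\ddot\vphi\,\tr_t\beta\bigr)\,\omega_t^n\\
&+n(n-1)\int_M\dot\vphi\,dd^c\dot\vphi\wedge\beta_t\wedge\omega_t^{n-2}.
\end{align*}
Integrate by parts and use the pointwise identity
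\[
n(n-1)\sqrt{-1}\,\partial\dot\vphi\wedge\bar\partial\dot\vphi\wedge\beta_t\wedge\omega_t^{n-2}
=\bigl(|Y|^2_{\omega_t}\tr_t\beta-\beta_t(Y,\bar Y)\bigr)\,\omega_t^n .
\]
The result is
\begin{align*}
m'&=\int_M\bigl(\ddot a-Y\dot a-\bar Y\dot a+\beta_t(Y,\bar Y)+\rho\,\tr_t\beta\bigr)\,\omega_t^n\\
&=\int_M\bigl(\beta(V,\bar V)+\rho\,\tr_t\beta\bigr)\,\omega_t^n .
\end{align*}
The lemma follows from \eqref{split} and \eqref{geod}.
\end{proof}

\begin{lem}\label{bochner}
We have $\Delta_\Theta F-\tr_\Theta\Ric\ge-\tr_t\Ric$.
\end{lem}

\begin{proof}
Let $\alpha$ be a nowhere vanishing holomorphic $1$-form on a K\"ahler manifold, and let $e$ be a unit $(1,0)$-vector orthogonal to $\ker\alpha$. The Bochner formula and the Cauchy--Schwarz inequality give
\[
\Delta|\alpha|^2=|\nabla\alpha|^2+|\alpha|^2\Ric(e,\bar e),\qquad
\bigl|\partial|\alpha|^2\bigr|\le|\alpha|\,|\nabla\alpha| ,
\]
where $\Ric$ is here the Ricci form of that manifold. Hence $\Delta\log|\alpha|^2\ge\Ric(e,\bar e)$, which is the Chern--Lu inequality \cite{Lu} for a flat target.

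Apply this to $\alpha=dw$ on $(M\times S,\Theta)$, with $e=V/\sqrt\rho$. By \eqref{geod} and \eqref{split}, $\det\Theta=\eps\det\omega$, so the Ricci form of $\Theta$ is $\Ric(\omega)$. By the same equations, $F=\log\eps+\log|dw|^2_\Theta$. Therefore
\[
\Delta_\Theta F\ge\frac{\Ric(V,\bar V)}{\rho}=\tr_\Theta\Ric-\tr_t\Ric .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{slope}]
Put $\underline\Theta=\omega+dd^c\underline\vphi$ and $\psi=\vphi-\underline\vphi$. By Lemma \ref{velocity}, $0\le\psi\le B$, and $\psi=0$ at $t=0,1$. Choose constants $K,A>0$ such that
\[
\Ric\le K\omega,\qquad \Ric\le K\underline\Theta,\qquad F\ge1-A\ \text{ at }t=0,1 .
\]
They can be taken independent of $\eps$. Since $\Delta_\Theta\psi=n+1-\tr_\Theta\underline\Theta$,
\begin{equation}\label{barrier}
\Delta_\Theta(-K\psi)-\tr_\Theta\Ric\ge-K(n+1).
\end{equation}

Fix a smooth convex function $H$ on $\mathbb R$ with $H=0$ on $[-A,\infty)$ and $H'=-1$ on $(-\infty,-A-1]$. Define
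\[
a=F+H(F+K\psi),\qquad \kappa=-H'(F+K\psi)\in[0,1].
\]
Thus $a$ is a smoothed maximum of $F$ and a translate of $-K\psi$. Convexity of $H$ gives $\Delta_\Theta a\ge(1-\kappa)\Delta_\Theta F+\kappa\,\Delta_\Theta(-K\psi)$. By Lemma \ref{bochner} and \eqref{barrier}, the form $\beta=dd^ca-\Ric$ satisfies
\[
\tr_\Theta\beta\ge-(1-\kappa)K\tr_t\omega-K(n+1).
\]
Where $\kappa<1$, we have $F+K\psi>-A-1$, and so $\omega^n\le e^{A+1+KB}\omega_t^n$. Moreover, $\int_M(\tr_t\omega)\,\omega_t^n=n\Vol$ by \eqref{cohom}. Lemma \ref{variation} now gives
\begin{equation}\label{almost}
m'(t)\ge-C\eps,\qquad C=K\bigl(ne^{A+1+KB}+n+1\bigr)\Vol .
\end{equation}

In a neighbourhood of $M\times\{0,1\}$ we have $a=F$. So at $t=0,1$ we have $\dot a=\Delta_t\dot\vphi$, which has integral zero, and $\tr_t\beta=-R_{\vphi_t}$. Hence
\[
m(t)=-\int_M\dot\vphi_t\,R_{\vphi_t}\,\omega_t^n\qquad\text{for }t=0,1 .
\]
Also, $\frac d{dt}\int_M\dot\vphi\,\omega_t^n=\eps\Vol$ by \eqref{transport} and \eqref{geod}. Integrating this identity and \eqref{almost} over $[0,1]$, we obtain
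\[
\Bigl[\int_M\dot\vphi^\eps_t\,(\bar R-R_{\vphi_t})\,\omega_t^n\Bigr]_{t=0}^{t=1}\ge(\bar R\Vol-C)\,\eps .
\]
The proposition follows on letting $\eps\to0$.
\end{proof}

\section{Kernel of the Lichnerowicz operator}\label{sec:kernel}

For a Poincar\'e type metric $\omega_0$, let $\mathcal H(\omega_0)$ be the space of complex-valued tempered functions $\theta$ on $M$ such that $\nabla_{\omega_0}^{1,0}\theta$ is holomorphic. In this section we prove:

\begin{prop}\label{potential}
Suppose that $\omega_0=\omega_{\vphi_0}$ and $\omega_1=\omega_{\vphi_1}$ are cscK. After modification on a null set, $h(\vphi_0,\vphi_1)\in\mathcal H(\omega_0)$ and $k(\vphi_0,\vphi_1)\in\mathcal H(\omega_1)$.
\end{prop}

\subsection{Kernel and holomorphic vector fields}
Let $\omega_0$ be cscK, $\mathcal D=\bar\partial\nabla^{1,0}_{\omega_0}$ and $L=\mathcal D^*\mathcal D$. We use the classical local formulas \cite[Section 4.1]{Sz}
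\begin{equation}\label{lich}
Lv=\Delta^2v+\Ric(\omega_0)^{i\bar j}v_{i\bar j},\qquad
\frac d{ds}\Big|_{s=0}R(\omega_0+s\,dd^cv)=-Lv .
\end{equation}
In particular, $L$ is a real, elliptic, formally self-adjoint operator. The next lemma plays the role of the description of $\ker L$ in \cite{XZ}.

\begin{lem}\label{kernel}
Let $\omega_0$ be a Poincar\'e type cscK metric.
\begin{enumerate}
\item If $\theta=O(\bu)$ is measurable and $L\theta=0$ in the sense of distributions, then $\theta$ agrees almost everywhere with an element of $\mathcal H(\omega_0)$.
\item The space $\mathcal H(\omega_0)$ is closed under complex conjugation.
\item If $\theta\in\mathcal H(\omega_0)$, then $\nabla^{1,0}_{\omega_0}\theta$ extends to a holomorphic vector field on $X$ which is tangent to every component of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For tempered $\theta$ we have $\int_M|\mathcal D\theta|^2\omega_0^n=\int_M\bar\theta\,L\theta\,\omega_0^n$. So $\mathcal H(\omega_0)$ is exactly the space of tempered solutions of $L\theta=0$. Since $L$ is real, this proves (2).

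In quasi coordinates, $L$ is uniformly elliptic with coefficients bounded at every order, and $\bu$ has uniformly bounded oscillation. By the interior elliptic estimates, a function $\theta$ as in (1) is smooth after modification on a null set, and each of its derivatives is $O(\bu)$. It is thus tempered, which proves (1).

For (3), write $\nabla^{1,0}_{\omega_0}\theta=\sum Z^i\partial_i$ in the coordinates of \eqref{model}. Its length is bounded by a power of $\bu$. So the holomorphic functions $Z^i/z_i$ for $i\le r$, and $Z^i$ for $i>r$, are bounded near $D$ by a power of $-\log|z_1\cdots z_r|$. They are locally square integrable for Lebesgue measure, and hence extend holomorphically across $D$.
\end{proof}

\subsection{Variation of an endpoint}

\begin{proof}[Proof of Proposition \ref{potential}]
Fix a real $v\in C_c^\infty(M)$, and choose $s_0>0$ such that $\vphi_0+sv\in\PM$ for $|s|\le s_0$. Put
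\[
h^s=h(\vphi_0+sv,\vphi_1),\qquad h=h^0 .
\]
By Lemma \ref{velocity}(1), the two functions $h^{\pm s_0}-h$ are bounded on $M$. By Lemma \ref{velocity}(3), for $0<|s|\le s_0$,
\[
\frac{h^{s_0}-h}{s_0}\le\frac{h^s-h}{s}\le\frac{h-h^{-s_0}}{s_0}.
\]
Hence $|h^s-h|\le C|s|$ on $M$.

Since $R_{\vphi_1}=\bar R$, Proposition \ref{slope} for the pair $(\vphi_0+sv,\vphi_1)$ says that
\[
\int_Mh^s\,(\bar R-R_{\vphi_0+sv})\,\omega_{\vphi_0+sv}^n\le0 .
\]
Since $R_{\vphi_0}=\bar R$, the integrand vanishes outside the compact support of $v$. On that support it equals $\bigl(s\,h\,Lv+O(s^2)\bigr)\omega_0^n$, by \eqref{lich}. Therefore
\[
s\int_Mh\,Lv\,\omega_0^n\le C's^2\qquad\text{for all }|s|\le s_0 .
\]
As $s$ may have either sign, $\int_Mh\,Lv\,\omega_0^n=0$. Thus $Lh=0$ in the sense of distributions. Since $h=O(\bu)$, Lemma \ref{kernel}(1) applies. The assertion about $k(\vphi_0,\vphi_1)=-h(\vphi_1,\vphi_0)$ follows by exchanging the endpoints.
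\end{proof}

\section{Uniqueness of the Poincar\'e type cscK metrics}\label{sec:unique}

Let $\omega_0=\omega_{\vphi_0}$ and $\omega_1=\omega_{\vphi_1}$ be cscK, let $b=\vphi_1-\vphi_0$, and let $\vphi=\vphi^\eps$ be the $\eps$-geodesic from $\vphi_0$ to $\vphi_1$. Proposition \ref{potential} provides real functions $h\in\mathcal H(\omega_0)$ and $k\in\mathcal H(\omega_1)$ such that
\begin{equation}\label{limits}
\dot\vphi_0^\eps\to h,\qquad\dot\vphi_1^\eps\to k\qquad\text{almost everywhere, as }\eps\to0 .
\end{equation}
Set $Z=\nabla^{1,0}_{\omega_0}h$.

\subsection{A conservation law}

\begin{lem}\label{same}
We have $k=h+Z(b)$. In particular, $Z=\nabla_{\omega_1}^{1,0}k$.
\end{lem}

\begin{proof}
For $\theta\in\mathcal H(\omega_0)$, put
\[
W=\nabla^{1,0}_{\omega_0}\theta,\qquad\theta_t=\theta+W(\vphi_t-\vphi_0).
\]
Since $W$ is holomorphic, $\nabla_t^{1,0}\theta_t=W$. Hence $\bar V\theta_t=W(\dot\vphi)-W(\dot\vphi)=0$. The map $\theta\mapsto\theta_1=\theta+W(b)$ does not depend on $\eps$. It is a bijection from $\mathcal H(\omega_0)$ to $\mathcal H(\omega_1)$, whose inverse is given by the same formula with the endpoints exchanged.

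Define $h_t=h+Z(\vphi_t-\vphi_0)$ in the same way. Since $\bar Vh_t=\bar V\theta_t=0$ and $\bar V\dot\vphi=\rho$, equations \eqref{transport} and \eqref{geod} give
\begin{align*}
\frac d{dt}\int_M(\dot\vphi-h_t)\,\theta_t\,\omega_t^n
&=\eps\int_M\theta_t\,\omega^n\\
&=\eps\int_M\bigl(\theta-(\vphi_t-\vphi_0)\operatorname{div}_\omega W\bigr)\,\omega^n .
\end{align*}
By Lemma \ref{velocity}(1), $|\vphi_t-\vphi_0|\le|b|+B$, so the right-hand side is $O(\eps)$ uniformly in $t$. Integrate over $[0,1]$ and let $\eps\to0$. By \eqref{limits}, the term at $t=0$ disappears, and
\[
\int_M(k-h_1)\,\theta_1\,\omega_1^n=0\qquad\text{for every }\theta_1\in\mathcal H(\omega_1).
\]
Now $k-h_1\in\mathcal H(\omega_1)$, so Lemma \ref{kernel}(2) allows us to take $\theta_1=\overline{k-h_1}$. We conclude that $k=h_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{kernel}(3), $Z$ extends to $X$ and is tangent to $D$. Let $f_w\in\Aut_0^D(X)$, $w\in\mathbb C$, be the complex flow of $-Z$. For a smooth function $a$ on $M$,
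\[
\partial_w(a\circ f_w)=-(Za)\circ f_w,\qquad
\partial_{\bar w}(a\circ f_w)=-(\bar Za)\circ f_w .
\]
Thus $\tau\mapsto f_{\tau/2}$, $\tau\in\mathbb R$, is the flow of $-\re Z$. Put
\[
g=f_{1/2},\qquad c=b\circ g-\int_0^1h\circ f_{\tau/2}\,d\tau .
\]
Since $\iota_Z\omega_0=\sqrt{-1}\,\bar\partial h$ and $h$ is real, Cartan's formula gives $\mathcal L_{\re Z}\,\omega_0=dd^ch$. Integrating along the flow, we find
\begin{equation}\label{pullback}
g^*\omega_1=g^*\omega_0+dd^c(b\circ g)=\omega_0+dd^cc .
\end{equation}
It remains to show that $c=0$.

Fix $x\in M$ and write $x_w=f_w(x)$. The functions $h$ and $b$ are real, and so are $Zh=|Z|^2_{\omega_0}$ and, by Lemma \ref{same}, $Zb=k-h$. Hence $h(x_w)$ and $b(x_w)$ are annihilated by $\partial_w-\partial_{\bar w}$. They depend only on $t=w+\bar w$. On the strip $S$ define
\[
q(w)=(\vphi_t-\vphi_0)(x_w)-\int_0^th(x_{\tau/2})\,d\tau .
\]
This function has three properties.
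\begin{enumerate}
\item It is subharmonic. Indeed, the curve $w\mapsto(x_w,w)$ is holomorphic, with tangent vector $\xi=\partial_w-Z$, and $\frac d{dt}h(x_{t/2})=-|Z|^2_{\omega_0}$. So
\[
q_{w\bar w}=\bigl(dd^c(\vphi-\vphi_0)\bigr)(\xi,\bar\xi)+|Z|_{\omega_0}^2=\Theta(\xi,\bar\xi)>0 .
\]
\item It is bounded. Indeed, $\vphi_t-\vphi_0-tb$ is bounded, and the remaining terms of $q$ form a continuous function of $t\in[0,1]$.
\item It equals $0$ on the line $t=0$ and the constant $c(x)$ on the line $t=1$.
\end{enumerate}
The maximum principle for bounded subharmonic functions on a strip gives $q\le t\,c(x)$, with equality on the boundary. Along the real segment $w=t/2$ we have
\[
\frac{dq}{dt}=\bigl(\dot\vphi_t-(\re Z)(\vphi_t-\vphi_0)-h\bigr)(x_{t/2}).
\]
This derivative is at most $c(x)$ at $t=0$ and at least $c(x)$ at $t=1$. Using $h+Zb=k$ once more, we obtain
\[
(\dot\vphi_0^\eps-h)(x)\le c(x)\le(\dot\vphi_1^\eps-k)(g(x))\qquad\text{for all }x\in M .
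\]
The function $c$ does not depend on $\eps$. Since $g$ is a diffeomorphism of $M$, \eqref{limits} shows that both outer terms tend to $0$ for almost every $x$. So the continuous function $c$ vanishes identically, and \eqref{pullback} gives $g^*\omega_1=\omega_0$. \qed

\begin{thebibliography}{99}

\bibitem{A}
H. Auvray.
\newblock The space of Poincar\'e type K\"ahler metrics on the complement of a divisor.
\newblock J. Reine Angew. Math. 722 (2017), 1--64. arXiv:1109.3159.

\bibitem{A2}
H. Auvray.
\newblock Metrics of Poincar\'e type with constant scalar curvature: a topological constraint.
\newblock J. Lond. Math. Soc. (2) 87 (2013), 607--621.

\bibitem{BM}
S. Bando, T. Mabuchi.
\newblock Uniqueness of Einstein K\"ahler metrics modulo connected group actions.
\newblock Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem{BB}
R. Berman, B. Berndtsson.
\newblock Convexity of the $K$-energy on the space of K\"ahler metrics and uniqueness of extremal metrics.
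\newblock J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem{BB2}
R. Berman, B. Berndtsson.
\newblock Convexity of the $K$-energy and uniqueness of extremal metrics: an expository introduction.
\newblock arXiv:2511.03544 (2025).

\bibitem{Ch}
X.X. Chen.
\newblock The space of K\"ahler metrics.
\newblock J. Differential Geom. 56 (2000), 189--234.

\bibitem{CLP}
X.X. Chen, L. Li, M. P\u aun.
\newblock Approximation of weak geodesics and subharmonicity of Mabuchi energy.
\newblock Ann. Fac. Sci. Toulouse Math. (6) 25 (2016), 935--957. Numbering as in arXiv:1409.7896.

\bibitem{CPZ}
X.X. Chen, M. P\u aun, Y. Zeng.
\newblock On deformation of extremal metrics.
\newblock arXiv:1506.01290 (2015).

\bibitem{FM}
A. Futaki, T. Mabuchi.
\newblock Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes.
\newblock Math. Ann. 301 (1995), 199--210.

\bibitem{G}
M. P. Gaffney.
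\newblock A special Stokes's theorem for complete Riemannian manifolds.
\newblock Ann. of Math. (2) 60 (1954), 140--145.

\bibitem{Li1}
L. Li.
\newblock Strict convexity of the Mabuchi functional for energy minimizers.
\newblock arXiv:1711.09717 (2017).

\bibitem{Li2}
L. Li.
\newblock Approximation of weak geodesics and subharmonicity of Mabuchi energy, II: $\eps$-geodesics.
\newblock arXiv:2102.05277 (2021).

\bibitem{Lu}
Y.-C. Lu.
\newblock Holomorphic mappings of complex manifolds.
\newblock J. Differential Geom. 2 (1968), 299--312.

\bibitem{M}
T. Mabuchi.
\newblock Some symplectic geometry on compact K\"ahler manifolds. I.
\newblock Osaka J. Math. 24 (1987), 227--252.

\bibitem{Sz}
G. Sz\'ekelyhidi.
\newblock An introduction to extremal K\"ahler metrics.
\newblock Graduate Studies in Mathematics 152, Amer. Math. Soc., 2014.

\bibitem{TY}
G. Tian, S.T. Yau.
\newblock Existence of K\"ahler--Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry.
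\newblock Mathematical aspects of string theory, World Scientific, 1987, 574--628.

\bibitem{XZ}
Y. Xu, K. Zheng.
\newblock On the uniqueness of Poincar\'e type cscK metrics.
\newblock arXiv preprint, first posted in October 2024.

\end{thebibliography}
\end{document}
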